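\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F_2}
\newcommand{\HH}{\mathbb H}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\ind}{{\bf 1}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\var}{\mathrm{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Short range dependent associated random fields\\ need not be factors of i.i.d.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that association and summability of covariances do not force a stationary random field to be a factor of an i.i.d.\ field. Binary counterexamples exist on every countable group containing an infinite direct sum of copies of $\Z/L\Z$, in particular on hierarchical lattices and on lamplighter groups. They have a trivial tail and satisfy moment concentration bounds of all orders, but keep a fixed distance from all factors of i.i.d. On the lamplighter group over $\Z^2$ their covariances decay faster than any exponential. On $\Z^d$ we obtain a nonstationary counterpart; the stationary case on $\Z^d$ remains open.

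AMS Subj. Class.: Primary 60G60; Secondary 60E15, 37A35, 60K35.
\end{abstract}

\section{Introduction}

Consider a stationary $\{0,1\}$--valued random field $X=\{X_t,\,t\in T\}$ indexed by a countable group $T$ with unit $e$. If $X$ is associated, i.e., satisfies the FKG inequality, then the standard condition of short range dependence is finite susceptibility,
\begin{equation}\label{eq:chi}
\chi(X)=\sum_{t\in T}\cov(X_e,X_t)<+\infty .
\end{equation}
Under association, this condition on pairs of sites controls much more than pairs. It makes the tail $\sigma$--algebra trivial, and for $T=\Z^d$ it implies that rescaled block sums converge to Gaussian white noise, see \cite{Newman}, \cite{CG} and the monograph \cite{BS}. One may thus ask whether the field itself can be generated from independent variables:
\begin{quote}
\emph{Is every stationary associated field satisfying \eqref{eq:chi} a factor of i.i.d.?}
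\end{quote}
For infinite amenable $T$, this is equivalent to asking whether $X$ is isomorphic to a Bernoulli shift \cite{OW}.

Many classical associated fields are known to be Bernoulli. We mention \cite{Adams} for the Ising model on amenable groups, \cite{Steif} for attractive spin systems and \cite{HJL} for random--cluster measures; a recent overview is given in \cite{Austin}. The proofs use monotone couplings, which association alone does not provide. Indeed, there are associated vectors which are not increasing functions of independent variables \cite{Kahn}, nor limits of such functions \cite{Gladkov}. Another route to the Bernoulli property goes through exponentially strong concentration of measure \cite{MS}. For Gaussian and moment concentration bounds for random fields see \cite{CCR}, and for their relation to codings see \cite{CGT}. On the negative side, strong independence properties do not in general imply the Bernoulli property \cite{Ornstein}, \cite{DGRS}, but those constructions are not concerned with association. We have not found an answer to the above question in the literature for any infinite group.

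The aim of this paper is to show that the answer is negative; see Theorem \ref{thm:main}. The counterexample exists on a large class of groups, which includes finitely generated amenable ones. This class does not contain $\Z^d$, and we do not decide the question for stationary fields on $\Z^d$.

Section \ref{sec:prelim} collects notation and standard inequalities. In Section \ref{subsec:field} we construct the field on a hierarchical lattice, by overwriting parts of a random word of a linear code. The main step is the proof of its association in Section \ref{subsec:assoc}. Covariance and concentration bounds follow in Section \ref{subsec:srd}, and in Section \ref{subsec:dist} we show that the field is far from all fields with independent blocks. In Section \ref{sec:other} we pass to other index sets. There we see that even superexponential decay of correlations does not help, and that a positive answer on $\Z^d$ would have to use stationarity.

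The longer proofs are collected in the Appendix.

\section{Preliminaries}\label{sec:prelim}

A field $X$ on $T$ is \emph{stationary} if $\{X_{st},\,t\in T\}$ has the same law for all $s\in T$. It is a \emph{factor of i.i.d.} if it has the law of
$$
Y_t=\phi\big((U_{ts})_{s\in T}\big),\qquad t\in T,
$$
where $\phi$ is measurable and the $U_t$ are i.i.d.\ with values in a standard Borel space. The \emph{tail} of $X$ is the intersection of $\sigma(X_t,\,t\notin K)$ over all finite $K\subset T$.

For finite $I\subset T$ put $X_I=\{X_t,\,t\in I\}$. The field $X$ is \emph{associated} if $\cov(f(X_I),g(X_I))\ge0$ for all finite $I$ and all bounded coordinatewise nondecreasing $f,g$. Association is preserved by nondecreasing maps, by unions of independent families and by convergence in distribution \cite{EPW}.

We write $|I|$ for cardinality and $\|\cdot\|_r$ for the norm of $L^r(P)$. A function $f:\{0,1\}^I\to\R$ is \emph{$c$--Lipschitz}, where $c=(c_t)_{t\in I}$ and $c_t\ge0$, if
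$$
|f(x)-f(y)|\le\sum_{t\in I}c_t|x_t-y_t|,\qquad x,y\in\{0,1\}^I .
$$
We identify $\{0,1\}$ with the field $\F$ when we add configurations, and put $\langle\beta,x\rangle=\sum_t\beta_tx_t\in\F$. The indicator of a set $J$ is $\ind_J$.

Part (i) of the next lemma is a covariance inequality of Newman's type \cite{Newman,BS}. Part (ii) follows from the convex ordering of sums of positively dependent variables \cite{Tchen}. Short proofs are included in the Appendix.

\begin{lemma}\label{lem:std}
Let $X$ be a $\{0,1\}$--valued associated field, and let $I,K$ be finite sets of sites.
\begin{enumerate}
\item[{\rm (i)}] If $f,g$ take values in $[0,1]$ then
$$|\cov(f(X_I),g(X_K))|\le\sum_{s\in I,\,t\in K}\cov(X_s,X_t).$$
\item[{\rm (ii)}] If $f$ is $c$--Lipschitz and $S=\sum_{t\in I}c_tX_t$ then
$$\|f(X_I)-\E f(X_I)\|_r\le2\|S-\E S\|_r,\qquad r\ge2.$$
\end{enumerate}
\end{lemma}

We also need the following consequence of the bounded differences inequality, see \cite[Sections 2.5 and 6.1]{BLM}. Let $f_1,\dots,f_N$ be functions of independent random elements $\xi_1,\dots,\xi_m$, and assume that changing one $\xi_j$ changes each $f_i$ by at most $b$. Then
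\begin{equation}\label{eq:min}
\E\min_{i\le N}f_i\ \ge\ \min_{i\le N}\E f_i-b\sqrt{\tfrac12\,m\log N}.
\end{equation}

\section{Short range dependence without an i.i.d.\ coding}\label{sec:main}

For an integer $L\ge2$, let $\HH=\HH_L=\bigoplus_{j\ge1}\Z/L\Z$ be the \emph{hierarchical lattice}, written additively. Our main result reads as follows.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ with the following property. On every countable group $T$ which contains a copy of $\HH_L$ for some $L\ge2$, there exists a stationary $\{0,1\}$--valued random field $X$ such that:
\begin{enumerate}
\item[{\rm (i)}] $X$ is associated.
\item[{\rm (ii)}] $\chi(X)<+\infty$, and the tail of $X$ is trivial.
\item[{\rm (iii)}] For every $r\ge2$ there is $C_r<+\infty$ such that, for all finite $I\subset T$ and all $c$--Lipschitz $f$,
$$
\|f(X_I)-\E f(X_I)\|_r\le C_r\Big(\sum_{t\in I}c_t^2\Big)^{1/2}.
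$$
\item[{\rm (iv)}] If $Y$ is a $\{0,1\}$--valued factor of i.i.d.\ then, under any coupling of $X$ and $Y$,
$$
\sup_{t\in T}P(X_t\ne Y_t)\ge\delta .
$$
\end{enumerate}
In particular, $X$ is not a factor of i.i.d.
\end{theorem}

For stationary couplings, (iv) says that Ornstein's $\bar d$--distance from $X$ to the class of factors of i.i.d.\ is at least $\delta$. In this section we treat $T=\HH$. The proof is completed in Section \ref{subsec:groups}.

\subsection{Motivation}

We first build a field $V$ for which a large box splits into many parallel sheets. Each sheet carries independent fair bits, but any two sheets differ by a word of a linear code of small rate. So a little information per site, namely the content of one sheet, moves the conditional law of $V$ far away. This cannot happen for a factor of i.i.d.

The field $V$ is a sum modulo $2$ of indicators of finite sets, called cells, with random coefficients. These coefficients act in a non--monotone way. A direct remedy is to overwrite each cell by ones or by zeros with probability $1/4$ each. However, the cells are arbitrarily large and infinitely many of them contain a given site, so nothing of $V$ would be left.

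We shall see that large cells need to be overwritten only very rarely. After averaging over the cells of one level, any function depends on the coefficients of the next level only through Fourier characters of very high degree. A tiny amount of noise destroys such characters, and a tiny overwriting probability pays for this noise. The fact that functions invariant under a code of large dual distance have only high frequencies was exploited by Khot and Naor \cite{KN} for metric embeddings.

\subsection{The random field}\label{subsec:field}

Introduce the parameters
$$
s_k=2^{k+2}\ \ (k\ge1),\qquad p_1=\tfrac14,\qquad
p_k=2^{-2^{k-1}},\quad q_k=\exp(-2p_k^{-2})\ \ (k\ge2).
$$
Note that $p_k,q_k\le1/4$ and
\begin{equation}\label{eq:g}
2^{s_{k-1}}=p_k^{-4},\qquad k\ge2 .
\end{equation}
Since $\sum_k s_kp_k+\sum_k q_k<+\infty$, the number
$$
\varrho=\prod_{k\ge1}(1-2p_k)^{s_k}\prod_{k\ge2}(1-2q_k)
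$$
is positive. We shall take $\delta=\varrho/8$. Let $D_k$ be the least power of $L$ with $D_k\ge2^{k+5}s_k/\varrho$. Then $D_k=O(4^k)$ and
\begin{equation}\label{eq:rate}
\sum_{k\ge1}\frac{s_k+1}{D_k}\le\frac{\varrho}{16}.
\end{equation}

Divide the coordinates of $\HH$ into consecutive finite sets, which span subgroups
$$
A_1,\,B_{1,1},\dots,B_{1,s_1},\ A_2,\,B_{2,1},\dots,B_{2,s_2},\ A_3,\dots
$$
with $|A_k|=L$ and $|B_{k,i}|=D_k$. Put $\bA_0=\{0\}$ and
$$
B_k=\bigoplus_{i\le s_k}B_{k,i},\qquad
\bA_k=\bigoplus_{j\le k}A_j,\qquad
\bB_k=\bigoplus_{j\le k}B_j,\qquad G_k=\bA_k\oplus\bB_k .
$$
Thus $G_k$ is spanned by the first $r_k=O(k2^k)$ coordinates. A \emph{$k$--cell} is a coset of one of the subgroups
$$
H_{k,i}=\bA_{k-1}\oplus B_{k,i},\qquad 1\le i\le s_k .
$$
For $k\ge2$, a \emph{$k$--block} is a coset of $G_k$. We call $k$ the \emph{level} of the cell or block. Every site lies in $s_k$ cells and, if $k\ge 2$, in one block of level $k$. A cell or block of level at most $k$ is either contained in a given coset of $G_k$ or disjoint from it.

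Let $z_J$, where $J$ runs over all cells, be independent and uniform on $\F$. Define
$$
V^{(n)}=\sum_{J\text{ cell of level}\,\le n}z_J\ind_J\ \in\ \F^{\HH}.
$$

\begin{lemma}\label{lem:V}
The fields $V^{(n)}$ converge in distribution to a stationary field $V$. Its law does not change if the indicator of a cell is added. For each $m$, the restriction of $V$ to $G_m$ has the law of
\begin{equation}\label{eq:rep}
\Theta(b)+V^{(m)}_{a+b},\qquad a\in\bA_m,\ b\in\bB_m,
\end{equation}
where $\Theta$ is uniform on $\F^{\bB_m}$ and independent of $V^{(m)}$.
\end{lemma}

\begin{proof}
For $k>m$ we have $H_{k,i}\cap G_m=\bA_m$. Hence a $k$--cell meets $G_m$ in a coset of $\bA_m$ or not at all, and every coset of $\bA_m$ in $G_m$ arises in this way. It follows that the restriction of $V^{(n)}$ to $G_m$ has the law \eqref{eq:rep} for all $n>m$. The invariance properties are inherited from $V^{(n)}$, $n$ large.
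\end{proof}

From now on, the letter $J$ stands for a cell or a block. Put $p_J=p_k$ for a $k$--cell and $p_J=q_k$ for a $k$--block. Let $\omega_J\in\{-1,0,1\}$ be independent of each other, of $V$ and of the $z_J$, with
$$
P(\omega_J=1)=P(\omega_J=-1)=p_J .
$$
For a configuration $v$ define
\begin{equation}\label{eq:Psi}
\Psi(v,\omega)_t=
\begin{cases}
v_t&\text{if }\omega_J=0\text{ for all }J\ni t,\\
1&\text{if }\omega_J=1\text{ for some }J\ni t,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
This map is nondecreasing in $\omega$. In the first case we call the site $t$ \emph{free}, which happens with probability $\varrho$. Our stationary field is
$$
X=\Psi(V,\omega).
$$
Let $\omega^{(n)}$ be obtained from $\omega$ by setting all coordinates of level greater than $n$ to zero. A given site is covered by a nonzero coordinate of level greater than $n$ with probability at most
$$
\varepsilon_n=2\sum_{k>n}(s_kp_k+q_k)\longrightarrow0 .
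$$
Consequently, the fields $X^{(n)}=\Psi(V^{(n)},\omega^{(n)})$ converge to $X$ in distribution.

\subsection{Checking association}\label{subsec:assoc}

The following lemma is the source of the high Fourier degrees.

\begin{lemma}\label{lem:dual}
Let $Q$ be a $k$--block, $k\ge2$. Assume that $\beta\in\F^Q$ satisfies $\langle\beta,\ind_I\rangle=0$ for all $(k-1)$--cells $I\subset Q$. Then the set $S(\beta)$ of $k$--cells $J\subset Q$ with $\langle\beta,\ind_J\rangle=1$ is either empty or has at least $2^{s_{k-1}}$ elements.
\end{lemma}

\begin{proof}
Let $J\in S(\beta)$ be a coset of $H_{k,i}$. Since $H_{k,i}\cap B_{k-1}=\{0\}$, the translates $J+b$, $b\in B_{k-1}$, are pairwise disjoint $k$--cells in $Q$. Put $u(b)=\langle\beta,\ind_{J+b}\rangle$, so that $u(0)=1$.

For $b_0\in B_{k-1}$ and $j\le s_{k-1}$, the set $J+b_0+B_{k-1,j}$ is a coset of a subgroup containing $H_{k-1,j}$. It is therefore a disjoint union of $(k-1)$--cells, and
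$$
\sum_{b\in b_0+B_{k-1,j}}u(b)=0 .
$$
So $u$ is a nonzero $\F$--valued function on a product of $s=s_{k-1}$ finite sets whose sums along all coordinate lines vanish. Such a function is nonzero at $2^s$ points at least. Indeed, a line in the last direction through a nonzero point contains a second one. This gives two nonzero slices, to which we apply induction on $s$.
\end{proof}

\begin{theorem}\label{thm:assoc}
The fields $X^{(n)}$ and $X$ are associated.
\end{theorem}

As in the usual proof of Harris' inequality, we pass from two identical copies of the input to two independent ones in small steps. The difference is that each coefficient $z_J$ of level at least $2$ is resampled in two stages. A very small part of the resampling is compensated by $\omega_J$, and the rest by the variable attached to the surrounding block. The proof is given in the Appendix.

\subsection{Covariances and concentration}\label{subsec:srd}

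We have $|H_{k,i}|=e^{O(k)}$ and $|G_k|=\exp(O(k2^k))$. By the choice of $p_k$ and $q_k$,
\begin{equation}\label{eq:sum}
\sum_{J\ni0}|J|\,p_J^{\,\varepsilon}<+\infty\qquad\text{for every }\varepsilon>0 .
\end{equation}

\begin{lemma}\label{lem:cov}
\begin{enumerate}
\item[{\rm (i)}] For $t\ne0$,
\begin{equation}\label{eq:cov}
0\le\cov(X_0,X_t)\le6\sum_{J\supset\{0,t\}}p_J .
\end{equation}
In particular, $\chi(X)\le\frac14+6\sum_{J\ni0}|J|\,p_J<+\infty$.
\item[{\rm (ii)}] For every $r\ge2$ there is $C_r'<+\infty$ such that every finite sum $S=\sum_tc_tX_t$ with $c_t\ge0$ satisfies $\|S-\E S\|_r^2\le C_r'\sum_tc_t^2$.
\end{enumerate}
\end{lemma}

\subsection{Distance from fields with independent blocks}\label{subsec:dist}

\begin{theorem}\label{thm:dist}
Let $X'$ be a $\{0,1\}$--valued field on $\HH$, coupled with $X$ in any way. Assume that, for some $k$, the restrictions of $X'$ to the cosets of $G_k$ are independent. Then
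$$
\liminf_{n\to\infty}\frac1{|G_n|}\sum_{t\in G_n}P(X_t\ne X'_t)\ge\frac{\varrho}{8}.
$$
\end{theorem}

The proof is a concentration argument in the spirit of \cite{MS}. We exhibit $e^{o(|G_n|)}$ Lipschitz functions of the configuration in $G_n$. All of them have mean at least $\varrho/4$ under the law of $X$, although their minimum is typically close to zero. By \eqref{eq:min}, independent blocks do not allow such behaviour. The same functions show that $X$ does not satisfy a Gaussian concentration bound.

\section{Other index sets}\label{sec:other}

\subsection{Groups containing a hierarchical lattice}\label{subsec:groups}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Regard $\HH$ as a subgroup of $T$. Choose representatives $\gamma$ of the left cosets of $\HH$, including $e$, and put $X_{\gamma h}=X_h^{\gamma}$, $h\in\HH$. Here the $X^\gamma$ are independent copies of the field of Section \ref{subsec:field}. A left translation permutes the cosets and acts within each of them by a translation of $\HH$. Hence $X$ is stationary on $T$.

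Assertion (i) follows from Theorem \ref{thm:assoc}. Since $\cov(X_e,X_t)=0$ for $t\notin\HH$, Lemma \ref{lem:cov}(i) gives $\chi(X)<+\infty$. Let $E$ be an event depending on $X_I$ with $I$ finite, and let $E'$ be a tail event. Approximating $E'$ by cylinder events and using Lemma \ref{lem:std}(i), we get
$$
|\cov(\ind_E,\ind_{E'})|\le\sum_{s\in I}\sum_{t\notin K}\cov(X_s,X_t)
$$
for every finite $K$. The right--hand side tends to zero as $K\uparrow T$. So $E'$ is independent of all cylinder events and is trivial. This proves (ii).

The sum $S=\sum_tc_tX_t$ splits into independent sums $S_\gamma$ over the cosets. The inequalities of Burkholder \cite{Burk} and Minkowski bound $\|S-\E S\|_r^2$ by a constant times $\sum_\gamma\|S_\gamma-\E S_\gamma\|_r^2$. Now (iii) follows from Lemmas \ref{lem:cov}(ii) and \ref{lem:std}(ii).

To prove (iv), we may enlarge the probability space and assume that $Y_t=\phi((U_{ts})_{s\in T})$. Let $\sigma$ run over representatives of the right cosets of $\HH$, and put $U'_h=(U_{h\sigma})_\sigma$. The $U'_h$, $h\in\HH$, are i.i.d., and $Y_h=\phi'((U'_{h+g})_{g\in\HH})$ for a measurable $\phi'$.

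Given $\varepsilon>0$, there are $k$ and a $\{0,1\}$--valued function $\phi_k$ such that $X'_h=\phi_k((U'_{h+g})_{g\in G_k})$ satisfies $P(X_h'\ne Y_h)<\varepsilon$ for all $h\in\HH$. The restrictions of $X'$ to the cosets of $G_k$ are independent. Theorem \ref{thm:dist} yields $\sup_hP(X_h\ne Y_h)\ge\varrho/8-\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

\begin{example}{\rm
The theorem applies to every wreath product $F\wr\Gamma$ with $F$ finite and nontrivial and $\Gamma$ countably infinite, and to the group of finitary permutations of $\Z$. It also applies to the first Grigorchuk group, which has subexponential growth. There, one chooses involutions in the rigid stabilizers of infinitely many pairwise incomparable vertices of the binary tree. They generate a copy of $\HH_2$.}
\end{example}

\begin{remark}{\rm
The counterexample can be given finite energy. Replace each $X_t$ independently by $1$ or by $0$, with probability $\delta/2$ each. The new field is a nondecreasing function of $X$ and of an independent i.i.d.\ field, hence associated. Its susceptibility is finite, and its single--site conditional probabilities lie in $[\delta/2,1-\delta/2]$. It differs from $X$ at a given site with probability $\delta/2$, so it satisfies (iv) with $\delta/2$ in place of $\delta$.}
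\end{remark}

\subsection{Fast decay of correlations on lamplighter groups}

Let $T=(\Z/L\Z)\wr\Z^d$. This group is finitely generated and amenable. Denote by $\ell(t)$ the word length of $t$ for the standard generators, which either move the lamplighter by one step or change the lamp at the current position.

\begin{corollary}\label{cor:lamp}
On $T=(\Z/L\Z)\wr\Z^d$, the field of Theorem \ref{thm:main} can be chosen so that, for every $\kappa\in(0,d)$ and some $C_\kappa<+\infty$,
$$
0\le\cov(X_e,X_t)\le C_\kappa\exp\big(-\ell(t)^\kappa\big),\qquad t\in T .
$$
\end{corollary}

Thus, for $d\ge2$, the FKG inequality together with superexponential decay of correlations does not imply the Bernoulli property on this amenable Cayley graph.

\subsection{Nonstationary fields on $\Z^d$}

A field on $\Z^d$ is \emph{finitely dependent} if, for some $m$, its restrictions to any two sets at distance greater than $m$ are independent. For associated fields which need not be stationary, the usual substitute for \eqref{eq:chi} is the condition of Cox and Grimmett \cite{CG}:
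\begin{equation}\label{eq:CG}
u(n)=\sup_{x\in\Z^d}\ \sum_{y:\,\|x-y\|_\infty\ge n}\cov(X_x,X_y)
\quad\text{is finite and tends to }0 .
\end{equation}

\begin{corollary}\label{cor:Zd}
For every $d\ge1$ there is an associated $\{0,1\}$--valued field $X$ on $\Z^d$ with identically distributed values which satisfies \eqref{eq:CG} and has the following property. For every finitely dependent $\{0,1\}$--valued field $Y$ and every coupling,
$$\sup_{x\in\Z^d}P(X_x\ne Y_x)\ge\delta.$$
\end{corollary}

Every factor of i.i.d.\ can be approximated in this sense by finitely dependent fields. Hence no argument based only on association and \eqref{eq:CG} can give a positive answer to our question on $\Z^d$.

\section{Summary and outlook}

We constructed stationary associated binary fields with finite susceptibility which are not factors of i.i.d. They exist on all countable groups containing a hierarchical lattice, and neither fast decay of correlations nor moment concentration of all orders excludes them.

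The question remains open for stationary fields on $\Z^d$, even for $d=1$. Our construction uses finite subgroups in an essential way. The underlying field $V$ is distributed according to Haar measure on a closed shift--invariant subgroup of $\F^{\HH}$. On $\Z^d$, such Haar measures are Bernoulli as soon as they have completely positive entropy \cite{RS}. A stationary counterexample on $\Z^d$ would therefore need a different source of long range constraints.

\section{Appendix: Proofs}

\begin{proof}[Proof of Lemma \ref{lem:std}]
(i) Put $S_I=\sum_{s\in I}X_s$ and $S_K=\sum_{t\in K}X_t$. The functions $S_I\pm f$ and $S_K\pm g$ are nondecreasing. Hence
$$
0\le\cov(S_I+f,S_K-g)+\cov(S_I-f,S_K+g)=2\cov(S_I,S_K)-2\cov(f,g).
$$
Replacing $g$ by $-g$ gives the bound for the other sign.

(ii) The variables $U=S+f(X_I)$ and $W=S-f(X_I)$ are bounded nondecreasing functions of $X_I$. Let $W^*$ be a copy of $W$ which is independent of $U$, and put $\Phi(x)=|x-2\E S|^r$. Writing $\Phi(U+W)$ and $\Phi(U+W^*)$ as double integrals of $\Phi''$, we obtain the Hoeffding--type identity
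$$
\E\Phi(U+W)-\E\Phi(U+W^*)=\int_{\R^2}\Phi''(u+w)\,\cov\big(\ind_{\{U>u\}},\ind_{\{W>w\}}\big)\,du\,dw .
$$
The right--hand side is nonnegative by association. By Jensen's inequality,
$$
\E|U-\E U|^r\le\E\Phi(U+W^*)\le\E\Phi(U+W)=2^r\,\E|S-\E S|^r .
$$
The same bound holds for $W$, and $f(X_I)=(U-W)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:assoc}]
Association is preserved under convergence in distribution, and the restrictions of $X^{(n)}$ to the cosets of $G_n$ are i.i.d. So it suffices to treat the restriction of $X^{(n)}$ to $G_n$. It is a function of the finite family $\Xi$ of variables $z_J$, $\omega_J$ with $J\subset G_n$ of level at most $n$.

Take two nondecreasing functions on $\{0,1\}^{G_n}$, and regard them as functions $F$, $F'$ of $\Xi$. Let $\Xi'=(z'_J,\omega'_J)$ be a copy of $\Xi$. We shall change the coupling of $\Xi$ and $\Xi'$ in finitely many steps, starting from $\Xi'=\Xi$ and ending with independent copies. At all times, the variables belonging to different sets $J$ are independent. We show that no step increases
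$$
M=\E\,[F(\Xi)F'(\Xi')] .
$$
This gives $\E[F(\Xi)F'(\Xi)]\ge\E F(\Xi)\,\E F'(\Xi)$, as required.

We use two observations. First, fix all variables except $\omega_J$ and some coefficients of cells contained in $J$. By \eqref{eq:Psi}, if $\omega_J=\pm1$ then $F$ takes a value $f_\pm$ which does not depend on these coefficients. If $\omega_J=0$ then $F\in[f_-,f_+]$. The same holds for $F'$, with values $f'_\pm$.

Second, let $h,h'$ be nondecreasing on $\{-1,0,1\}$, and let $\pi$ be the law of $\omega_J$. Then
\begin{equation}\label{eq:three}
\cov(h(\omega_J),h'(\omega_J))=\sum_{i<j}\pi_i\pi_j\,(h(j)-h(i))(h'(j)-h'(i)),
\end{equation}
and all terms are nonnegative.

\medskip\noindent
\emph{Stage 1: cells.} Put $\lambda_1=0$ and $\lambda_k=1-4p_k^2$ for $k\ge2$. Then
\begin{equation}\label{eq:lambda}
(1-2p_k)^2\lambda_k\ge1-4p_k,\qquad k\ge1 .
\end{equation}
For $k=1$ both sides vanish, and for $k\ge2$ the left--hand side is at least $(1-2p_k)^2-4p_k^2$.

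We treat the cells one at a time. For a $k$--cell $J$, we replace the identical coupling of $(z_J,\omega_J)$ and $(z'_J,\omega'_J)$ by the following one. The variables $\omega_J$, $\omega'_J$ and the pair $(z_J,z'_J)$ are independent, and $z_J,z_J'$ are uniform with $\E(-1)^{z_J+z_J'}=\lambda_k$.

Condition on all other variables in both copies, and write $p=p_k$. By the first observation,
$$
F=h(\omega_J)+\ind_{\{\omega_J=0\}}\,(-1)^{z_J}\Delta ,
$$
where $h(1)-h(0)\ge|\Delta|$ and $h(0)-h(-1)\ge|\Delta|$. Define $h'$ and $\Delta'$ in the same way for $F'$. The conditional expectation of $FF'$ before and after the step equals, respectively,
$$
\E[h(\omega_J)h'(\omega_J)]+(1-2p)\Delta\Delta'
\quad\text{and}\quad
\E h(\omega_J)\,\E h'(\omega_J)+(1-2p)^2\lambda_k\Delta\Delta' .
$$
By \eqref{eq:three},
$$
\cov(h(\omega_J),h'(\omega_J))\ge\big(2p(1-2p)+4p^2\big)|\Delta\Delta'|=2p\,|\Delta\Delta'| .
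$$
By \eqref{eq:lambda}, $0\le(1-2p)-(1-2p)^2\lambda_k\le2p$. Hence the step does not increase $M$.

After this stage, $\omega_J$ and $\omega_J'$ are independent for all cells. Since $\lambda_1=0$, so are $z_J$ and $z_J'$ for all $1$--cells.

\medskip\noindent
\emph{Stage 2: blocks.} For $k=2,\dots,n$ in this order, we treat the $k$--blocks $Q\subset G_n$ one at a time. In the step for $Q$ we make $\omega_Q$ and $\omega_Q'$ independent. Simultaneously, we make $z_J$ and $z_J'$ independent for all $k$--cells $J\subset Q$. Before this step, the coefficients of level $k-1$ are already independent in the two copies.

Let $z$ and $y$ be the vectors of coefficients of the $k$--cells and the $(k-1)$--cells in $Q$. Condition on all variables in both copies except $(\omega_Q,z,y)$ and $(\omega_Q',z',y')$. On $\{\omega_Q=0\}$ we have
$$
F=\psi\Big(\sum_Jz_J\ind_J+\sum_Iy_I\ind_I\Big)
$$
for some $\psi:\F^Q\to[f_-,f_+]$. Here $J$ and $I$ run over the cells in $Q$ of level $k$ and $k-1$, respectively. Let $\varphi(z)$ be the average of this expression over $y$.

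Expand $\psi(x)=\sum_\beta\hat\psi(\beta)(-1)^{\langle\beta,x\rangle}$. Averaging over $y$ leaves only those $\beta$ which are orthogonal to all $\ind_I$. Such a $\beta$ contributes a multiple of $\prod_{J\in S(\beta)}(-1)^{z_J}$. By Lemma \ref{lem:dual} and \eqref{eq:g}, the expansion
$$
\varphi(z)=\sum_S\hat\varphi(S)\prod_{J\in S}(-1)^{z_J}
$$
therefore satisfies $\hat\varphi(S)=0$ whenever $0<|S|<p_k^{-4}$. The same holds for the function $\varphi'$ obtained from $F'$.

Put $h(\pm1)=f_\pm$ and $h(0)=\hat\varphi(\emptyset)$, and define $h'$ similarly. Both functions are nondecreasing. Since $y$ and $y'$ are independent, the conditional expectation of $FF'$ before the step equals
$$
\E[h(\omega_Q)h'(\omega_Q)]+(1-2q_k)\sum_{S\ne\emptyset}\lambda_k^{|S|}\,\hat\varphi(S)\hat\varphi'(S).
$$
After the step it equals $\E h(\omega_Q)\,\E h'(\omega_Q)$. Write $R=(f_+-f_-)(f'_+-f'_-)$. By \eqref{eq:three},
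$$
\cov(h(\omega_Q),h'(\omega_Q))\ge q_k^2R .
$$
For $|S|\ge p_k^{-4}$ we have $\lambda_k^{|S|}\le\exp(-4p_k^{-2})=q_k^2$. So the Cauchy--Schwarz inequality and Parseval's identity give
$$
\Big|\sum_{S\ne\emptyset}\lambda_k^{|S|}\,\hat\varphi(S)\hat\varphi'(S)\Big|
\le q_k^2\sqrt{\var\,\varphi(z)\ \var\,\varphi'(z')}\le\tfrac14\,q_k^2R .
$$
Again the step does not increase $M$. At the end of Stage 2 the copies $\Xi$ and $\Xi'$ are independent.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
(i) The lower bound follows from Theorem \ref{thm:assoc}. Since $B_{1,1}\cap B_{1,2}=\{0\}$, some $1$--cell contains $0$ but not $t$, and some $1$--cell contains $t$ but not $0$. By Lemma \ref{lem:V}, $(V_0,V_t)$ is uniform on $\F^2$. Thus $X_0$ and $X_t$ are conditionally independent given $\omega$, and
$$
\cov(X_0,X_t)=\cov(m_0,m_t),\qquad m_s=\E(X_s\mid\omega)\in[0,1].
$$
The variable $m_s$ depends only on the $\omega_J$ with $J\ni s$. Let $m_0^*$ and $m_t^*$ be obtained by setting $\omega_J=0$ for all $J\supset\{0,t\}$. They are independent, and they coincide with $m_0$ and $m_t$ outside an event of probability $\eta\le2\sum_{J\supset\{0,t\}}p_J$. Hence $\cov(m_0,m_t)\le3\eta$, which is \eqref{eq:cov}. Summing over $t$ and using \eqref{eq:sum} gives the bound on $\chi(X)$.

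(ii) Put $c(J)=\sum_{t\in J}c_t$, so that $c(J)^2\le|J|\sum_{t\in J}c_t^2$. Let $g(\omega)=\E(S\mid\omega)$. Then
$$
S-g(\omega)=\sum_{t\text{ free}}c_t\big(V_t-\tfrac12\big).
$$
By Lemma \ref{lem:V}, the law of this sum does not change if we multiply its parts over the cosets $J$ of $B_{1,1}$ by independent random signs. Each part is bounded by $c(J)$. Khintchine's inequality thus bounds $\|S-g(\omega)\|_r^2$ by a constant times $D_1\sum_tc_t^2$.

It remains to estimate $g(\omega)-\E g(\omega)$. Changing $\omega_J$ changes $g$ by at most $c(J)$. Reveal the $\omega_J$ one at a time. Comparing with the value at $\omega_J=0$, we see that the corresponding martingale differences satisfy
$$
|d_J|\le c(J)\big(\ind_{\{\omega_J\ne0\}}+2p_J\big).
$$
Consequently,
$$
\sum_Jd_J^2\le2\sum_tc_t^2R_t,\qquad
R_t=\sum_{J\ni t}|J|\big(\ind_{\{\omega_J\ne0\}}+4p_J^2\big).
$$
By Minkowski's inequality and \eqref{eq:sum},
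$$
\|R_t\|_{r/2}\le\sum_{J\ni0}|J|\big((2p_J)^{2/r}+4p_J^2\big)<+\infty .
$$
Burkholder's inequality \cite{Burk} bounds $\|g(\omega)-\E g(\omega)\|_r^2$ by a constant times $\|\sum_Jd_J^2\|_{r/2}$. One more application of Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
Fix $n\ge k$. For $x\in\{0,1\}^{G_n}$ and $a\in\bA_n$, define the \emph{sheet} $x^a\in\{0,1\}^{\bB_n}$ by $x^a_b=x_{a+b}$.

Let $\mathcal T$ be the family of all cosets in $\bB_n$ of the subgroups $B_{j,i}$, $j\le n$, $i\le s_j$, and $\bB_j$, $2\le j\le n$. By \eqref{eq:rate}, $|\mathcal T|\le\varrho|\bB_n|/16$. For $\theta\in\F^{\bB_n}$ put
$$
\Sigma_\theta=\Big\{\Psi\Big(\theta+\sum_{I\in\mathcal T}y_I\ind_I,\ w\Big):\ y\in\F^{\mathcal T},\ w\in\{-1,0,1\}^{\mathcal T}\Big\},
$$
where $\Psi$ is given by \eqref{eq:Psi} with $\mathcal T$ in place of the cells and blocks. Then
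\begin{equation}\label{eq:size}
\log|\Sigma_\theta|\le\frac{\varrho\log6}{16}\,|\bB_n| .
\end{equation}
Let $d_H$ be the Hamming distance, and define
$$
f_\theta(x)=\frac1{|G_n|}\sum_{a\in\bA_n}d_H(x^a,\Sigma_\theta).
$$
Changing one coordinate of $x$ changes $f_\theta(x)$ by at most $1/|G_n|$. Below, all fields are restricted to $G_n$.

\medskip\noindent
\emph{Step 1: the minimum is small.} Realize $V$ on $G_n$ as in \eqref{eq:rep}, with $m=n$. Fix $a\in\bA_n$. For a cell or block $J\subset G_n$ of level at most $n$, the set $\{b\in\bB_n:a+b\in J\}$ is empty or belongs to $\mathcal T$. This is because $H_{j,i}\cap\bB_n=B_{j,i}$ and $G_j\cap\bB_n=\bB_j$. Different sets $J$ give different members of $\mathcal T$. Hence every sheet of $\Psi(V,\omega^{(n)})$ lies in $\Sigma_\Theta$. This field differs from $X$ at a given site with probability at most $\varepsilon_n$, so
\begin{equation}\label{eq:step1}
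\E\min_\theta f_\theta(X)\le\varepsilon_n .
\end{equation}

\medskip\noindent
\emph{Step 2: each mean is large.} Fix $\theta$ and $a$. By \eqref{eq:rep}, the sheet $V^a$ consists of independent fair bits, and it is independent of $\omega$. Let $N$ be the number of free sites in $a+\bB_n$, so that $\E N=\varrho|\bB_n|$.

Given $\omega$, the values of $X$ at these sites are independent fair bits. For each element of $\Sigma_\theta$, count its disagreements with $X^a$ at these sites. Each count has conditional mean $N/2$. Applying \eqref{eq:min} to the counts, we get
$$
\E\big(d_H(X^a,\Sigma_\theta)\mid\omega\big)\ge\frac N2-\sqrt{\tfrac12N\log|\Sigma_\theta|}.
$$
By Jensen's inequality and \eqref{eq:size},
\begin{equation}\label{eq:step2}
\E f_\theta(X)\ge\varrho\left(\frac12-\sqrt{\frac{\log6}{32}}\right)\ge\frac\varrho4 .
\end{equation}

\medskip\noindent
\emph{Step 3: comparison.} The field $X'$ consists of $|G_n|/|G_k|$ independent pieces. Changing one piece changes each $f_\theta$ by at most $|G_k|/|G_n|$. There are $2^{|\bB_n|}$ values of $\theta$, and $|G_n|=L^n|\bB_n|$. So \eqref{eq:min} gives
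$$
\min_\theta\E f_\theta(X')\le\E\min_\theta f_\theta(X')+\sqrt{\frac{|G_k|\log2}{2L^n}} .
$$
Put $\Delta_n=|G_n|^{-1}\sum_{t\in G_n}P(X_t\ne X_t')$. Then $\E\max_\theta|f_\theta(X)-f_\theta(X')|\le\Delta_n$. Together with \eqref{eq:step1} and \eqref{eq:step2}, this yields
$$
\frac\varrho4-\Delta_n\le\varepsilon_n+\Delta_n+\sqrt{\frac{|G_k|\log2}{2L^n}} .
$$
It remains to let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lamp}]
Enumerate $\Z^d$ as $x_1,x_2,\dots$ with $\|x_j\|_1=O(j^{1/d})$. Identify $\HH$ with the subgroup of lamp configurations, the $j$-th coordinate being the lamp at $x_j$. If $t\in G_k$ has $m$ nonzero coordinates then $\ell(t)=O(m\,r_k^{1/d})$, since the lamps can be visited one by one from the origin.

Elements of $H_{k,i}$ have $O(k)$ nonzero coordinates. Hence
$$
\ell(t)=O(k^22^{k/d})\ \text{ for }t\in H_{k,i},\qquad
\ell(t)=O(k^24^k)\ \text{ for }t\in G_k .
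$$
Let $\kappa<d$. As $k\to\infty$, we get $\ell(t)^\kappa=o(\log(1/p_k))$ in the first case and $\ell(t)^\kappa=o(\log(1/q_k))$ in the second. So there is a constant $C$ such that $p_J^{1/2}\le C\exp(-\ell(t)^\kappa)$ whenever $J\supset\{0,t\}$. For $t\in\HH\setminus\{0\}$, inequality \eqref{eq:cov} now gives
$$
\cov(X_e,X_t)\le6C\exp(-\ell(t)^\kappa)\sum_{J\ni0}p_J^{1/2},
$$
and the sum is finite by \eqref{eq:sum}. For $t\notin\HH$ the covariance vanishes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Zd}]
Take $L=2$. Every integer has a unique finite expansion in base $-2$ with digits $0$ and $1$. Distribute the coordinates of $t\in\HH_2$ cyclically among the $d$ directions and read them as such digits. This defines a bijection $\HH_2\to\Z^d$, along which we transport $X$.

The sums $\sum_{j<m}t_j(-2)^j$ with $t_j\in\{0,1\}$ form an interval of $2^m$ integers. Hence the cosets of $G_k$ become translates of one box, all of whose sides tend to infinity with $k$. We have $u(n)\le\chi(X)$ for all $n$. If $n$ exceeds the diameter of this box then
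$$
u(n)\le\sum_{t\in\HH_2\setminus G_k}\cov(X_0,X_t).
$$
This proves \eqref{eq:CG}.

Now let $Y$ be finitely dependent with range $m$. Put $X'_x=Y_x$ if $x$ is at distance greater than $m$ from the complement of its box, and $X'_x=0$ otherwise. The restrictions of $X'$ to the boxes are independent. The proportion $\eta_k$ of sites of the second kind in a box tends to zero as $k\to\infty$. By Theorem \ref{thm:dist}, $\sup_xP(X_x\ne Y_x)\ge\delta-\eta_k$ for every $k$.
\end{proof}

\end{document}
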